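\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\def\F{\mathbb{F}}
\newcommand\Osq{\mathbin{\square}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{trace}

\title{Minimum number of distinct eigenvalues of Hamming and signed Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The adjacency matrix of the Hamming graph $H(d,n)$ has $d+1$ distinct eigenvalues. Fallat, Gupta, Herman, and Parenteau suggested that for $n\geq 3$ no real symmetric matrix with the same off-diagonal pattern has fewer. We show that $H(d,4)$ has, for every $d$, a signed adjacency matrix with only four distinct eigenvalues, and that no signing does better when $d\geq 3$. The construction extends Huang's signing of the hypercube to Cartesian products with non-bipartite factors. We disprove their conjecture on $H(d,3)$ for every $d\geq 3$, and we determine the minimum for $H(3,3)$. In the other direction, we prove that $d+1$ is the correct value once $n$ is large in terms of $d$. We also show that every halved cube allows two distinct eigenvalues.
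\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite simple graph. We consider two sets of real symmetric matrices indexed by $V(G)$. The set $\mathcal{S}(G)$ consists of those in which an off-diagonal entry is non-zero exactly when it corresponds to an edge, with no condition on the diagonal. Its subset $\dot{\mathcal{S}}(G)$ consists of the \emph{signed adjacency matrices}, which have zero diagonal and entries $\pm1$ on the edges. Writing $q(M)$ for the number of distinct eigenvalues of $M$, we put
\begin{align*}
q(G):=\min\{q(M)\mid M\in\mathcal{S}(G)\},\qquad \dot q(G):=\min\{q(M)\mid M\in\dot{\mathcal{S}}(G)\}.
\end{align*}
Thus $q(G)\leq\dot q(G)$. The first parameter is a central one in the inverse eigenvalue problem for graphs (see \cite{ahmadi,HLS}). The second is known beyond that area because the equality $\dot q=2$ for hypercubes is the main step in Huang's proof of the Sensitivity Conjecture \cite{huang}.

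A distance-regular graph of diameter $d$ has $d+1$ distinct adjacency eigenvalues (see \cite{BCN}), so both parameters are at most $d+1$. Fallat, Gupta, Herman, and Parenteau \cite{FGHP} asked when this bound is attained. For Johnson graphs they proved that both parameters equal $2$. The other basic family consists of the \emph{Hamming graphs} $H(d,n)$. The vertices of $H(d,n)$ are the words of length $d$ over an alphabet of size $n$, and its edges join words that differ in one position. It is known that $\dot q(H(d,2))=2$ \cite{ahmadi,huang}, that $q(H(2,n))=3$ for $n\geq3$ \cite{barrett}, and that $q(H(d,n))\geq3$ for $d\geq2$ and $n\geq3$ \cite{FGHP}. The authors of \cite{FGHP} suspected that
\begin{align}\label{eq:guess}
q(H(d,n))=d+1\qquad\text{for all } d\geq2 \text{ and } n\geq3.
\end{align}
They reduced \eqref{eq:guess} to the following statement \cite[Conjecture 1]{FGHP}. For $d\geq3$, one cannot assign non-zero real weights to the edges of $H(d,3)$ so that the weighted count of shortest paths vanishes for every pair of vertices at distance $d$. To our knowledge, no upper bound below $d+1$ was known for any Hamming graph with $n\geq3$.

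Our main result shows that $q(H(d,n))$ need not grow with $d$ at all. In Theorem \ref{thm:four} we construct, for every $d$, a signed adjacency matrix of $H(d,4)$ whose only eigenvalues are
\begin{align*}
\pm\sqrt{3d\pm\sqrt{2d(d+1)}}.
\end{align*}
Theorem \ref{thm:signedlower} shows that this is optimal among signings, so that $\dot q(H(d,4))=4$ for all $d\geq3$. The ternary case of \eqref{eq:guess} fails as well. Theorem \ref{thm:conj} disproves \cite[Conjecture 1]{FGHP} for every $d\geq3$, and Theorem \ref{thm:ternary} gives $q(H(3,3))=3$. On the other hand, Theorem \ref{thm:large} proves \eqref{eq:guess} for each $d$ and all sufficiently large $n$. The Hamming graphs of diameter $d$ therefore include graphs with $q=d+1$ as well as a non-bipartite graph with $q\leq4$.

Huang's signing makes every $4$-cycle negative. Equivalently, it is a sum of $d$ anticommuting involutions, given by the Jordan--Wigner transformation (see \cite{GQ}). It has been extended to products with bipartite factors by Hong, Lai, and Liu \cite{HLL}, and to certain Cayley graphs of $\mathbb{Z}_2^m$ by Alon and Zheng \cite{AZ} and by Chen and Naserasr \cite{CN}. There is a parity obstruction to doing the same for $H(d,n)$ with $n\geq3$: in any signing of $K_3\Osq K_3$, at least one of the nine induced $4$-cycles is positive. Our approach is to allow positive $4$-cycles, but to arrange them so that their total contribution to $M^2$ is itself a matrix with two eigenvalues. Theorem \ref{thm:product} shows that such an arrangement can be carried through Cartesian products. The product rule is modelled on the coproduct of the Nichols algebra of type $A_2$ at the parameter $-1$ (see \cite{AS}). Once the signing is written down, its eigenvalues can also be obtained from the free-fermion theory of Fendley \cite{fendley} and of Elman, Chapman, and Flammia \cite{ECF}; see Remark \ref{rem:fermion}. Our proofs use neither theory. The result for large $n$ is an application of Shelah's cube lemma \cite{shelah}.

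Section \ref{sec:prelim} fixes notation and collects three lemmas. Section \ref{sec:general} contains the product theorem, which applies to general graphs. In Section \ref{sec:hamming} we state the results on Hamming graphs, and we prove them in Section \ref{sec:proofs}. Section \ref{sec:ancillary} treats halved cubes and other graphs in the binary Hamming scheme, and answers a question from \cite{FGHP} on strongly-regular graphs. Section \ref{sec:summary} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
We take $Y_n=\{0,1,\ldots,n-1\}$ as the alphabet of $H(d,n)$, unless another is specified. This graph is the Cartesian product $K_n\Osq\cdots\Osq K_n$ of $d$ factors. An edge has \emph{direction} $i$ if its ends differ in position $i$. A shortest path from $x$ to $y$ changes each position in which they differ exactly once. Hence, if $Z_1,\ldots,Z_d\subseteq Y_n$, then every shortest path between two vertices of $Z_1\times\cdots\times Z_d$ stays in that set.

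We write $I$, $J$, and $O$ for the identity, all-ones, and zero matrices, and we fix
\begin{align*}
X=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad Z=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\end{align*}
Matrices $S$ and $T$ \emph{anticommute} if $ST=-TS$. The square of a sum of pairwise anticommuting matrices is the sum of their squares. The Kronecker products $S\otimes S'$ and $T\otimes T'$ anticommute if one of the pairs $(S,T)$, $(S',T')$ anticommutes and the other commutes.

Let $M\in\mathcal{S}(G)$, and let $x$ and $y$ be at distance $j$. Then $M^j(x,y)$ is the sum, over the shortest paths from $x$ to $y$, of the product of the edge weights along the path. This is a polynomial in the edge weights. Following \cite{FGHP}, we let $\Phi_j(G)$ be the set of these polynomials over all pairs at distance $j$. A \emph{nowhere-zero solution} of $\Phi_j(G)$ is an assignment of non-zero real weights to the edges at which all of them vanish. The first lemma is standard (see \cite{ahmadi,FGHP}).

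\begin{lemma}\label{lem:path}
Let $M\in\mathcal{S}(G)$, and let $x$ and $y$ be at distance $j$. If $q(M)\leq j$, then $M^j(x,y)=0$.
\end{lemma}
\begin{proof}
The minimal polynomial of $M$ has degree $q(M)$, so $M^j$ is a linear combination of $I,M,\ldots,M^{j-1}$. Each of these has $(x,y)$-entry zero.
\end{proof}

\begin{lemma}[{\cite[Section 6]{FGHP}}]\label{lem:three}
If $d\geq2$ and $n\geq3$, then $q(H(d,n))\geq3$.\qed
\end{lemma}

The last lemma is the two-color case of Shelah's cube lemma \cite{shelah} (see also \cite{CFLS}). We include his short argument. For $k\geq1$, define $n_1,\ldots,n_k$ in turn by $n_i=2^{m_i}+1$, where $m_i$ is the number of edges in the Cartesian product of $K_{n_1},\ldots,K_{n_{i-1}}$ and $k-i$ copies of $K_2$. Put $N(k):=\max_i n_i$.

\begin{lemma}[Shelah]\label{lem:shelah}
Let $n\geq N(k)$, and color the edges of $H(k,n)$ with two colors. Then there are $2$-subsets $P_1,\ldots,P_k$ of $Y_n$ such that, in the cube $P_1\times\cdots\times P_k$, edges with the same direction have the same color.
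\end{lemma}
\begin{proof}
We choose $P_i\subseteq Y_{n_i}$ for $i=k,k-1,\ldots,1$. Given $P_{i+1},\ldots,P_k$, consider the layers
\begin{align*}
Y_{n_1}\times\cdots\times Y_{n_{i-1}}\times\{z\}\times P_{i+1}\times\cdots\times P_k,\qquad z\in Y_{n_i}.
\end{align*}
Each has $m_i$ edges, so two of them are colored identically. Let $P_i$ consist of the two corresponding values of $z$. In the resulting cube, changing position $i$ of an edge whose direction is not $i$ preserves its color. This holds for every $i$, which proves the lemma.
\end{proof}

\section{General graphs}\label{sec:general}
The property $q(G)=2$ is not preserved by Cartesian products, as $K_3\Osq K_3$ shows. In this section we introduce a structure that forces $q(G)\leq4$ and is preserved.

Write $\F_2^2=\{0,a,b,c\}$, where $a=(1,0)$, $b=(0,1)$, and $c=(1,1)$. For $g\neq0$, let $\chi_g\colon\F_2^2\to\{\pm1\}$ be the character with kernel $\{0,g\}$. Given a map $\kappa\colon V(G)\to\F_2^2$, let $D_g$ be the diagonal matrix with entries $\chi_g(\kappa(v))$. These matrices are involutions, and $D_aD_c=D_b$. A matrix $T$ has \emph{type} $h$ if $T(u,v)=0$ whenever $\kappa(u)+\kappa(v)\neq h$. Types add under multiplication. Since $(D_gTD_g)(u,v)=\chi_g(\kappa(u)+\kappa(v))T(u,v)$, we have the following rule for $g,h\in\{a,b,c\}$:
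\begin{align}\label{eq:rule}
\text{a matrix of type $h$ commutes with $D_g$ if $g=h$, and anticommutes with it otherwise.}
\end{align}

A \emph{Klein triple} on $G$ consists of a map $\kappa$ and real symmetric matrices $A$, $B$, $C$ of types $a$, $b$, $c$, respectively, such that
\begin{enumerate}[(K1)]
\item $M:=A+B+C$ belongs to $\mathcal{S}(G)$;
\item $C$ anticommutes with both $A$ and $B$;
\item with $Q:=\frac12(AB+BA)$, there are numbers $\alpha,\beta,\gamma,\delta$ such that
\begin{align*}
A^2=\alpha I,\qquad B^2=\beta I,\qquad C^2=\gamma I,\qquad Q^2=\delta I.
\end{align*}
\end{enumerate}
We call $(\alpha,\beta,\gamma,\delta)$ the \emph{parameters} of the triple, and we call the triple \emph{signed} if $M\in\dot{\mathcal{S}}(G)$. The matrices $A$, $B$, $C$ have disjoint supports and zero diagonals. The matrix $Q$ is symmetric of type $c$. It commutes with $A$ and with $B$, because $A^2$ and $B^2$ are scalar.

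\begin{proposition}\label{prop:eig}
If $G$ has a Klein triple with parameters $(\alpha,\beta,\gamma,\delta)$, then every eigenvalue of $M$ is one of the numbers $\pm\sqrt{\alpha+\beta+\gamma\pm2\sqrt\delta}$. In particular, $q(G)\leq4$.
\end{proposition}
\begin{proof}
By (K2) and (K3), we have $M^2=(\alpha+\beta+\gamma)I+2Q$, and the eigenvalues of $Q$ lie in $\{\pm\sqrt\delta\}$.
\end{proof}

\begin{theorem}\label{thm:product}
Suppose $G$ and $G'$ have Klein triples with parameters $(\alpha,\beta,\gamma,\delta)$ and $(\alpha',\beta',\gamma',\delta')$. Then $G\Osq G'$ has a Klein triple with parameters
\begin{align*}
(\alpha+\alpha',\ \beta+\beta',\ \gamma+\gamma',\ \delta+\delta'+\alpha\beta').
\end{align*}
If the two given triples are signed, then so is the new one.
\end{theorem}
\begin{proof}
We mark the objects belonging to $G'$ with primes. Put $\hat\kappa(u,u')=\kappa(u)+\kappa'(u')$, and define $\hat A=A_1+A_2$, $\hat B=B_1+B_2$, and $\hat C=C_1+C_2$, where
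\begin{equation}\label{eq:product}
\begin{aligned}
A_1&=A\otimes I,&\qquad B_1&=B\otimes I,&\qquad C_1&=C\otimes D_b',\\
A_2&=D_c\otimes A',& B_2&=D_a\otimes B',& C_2&=D_c\otimes C'.
\end{aligned}
\end{equation}
The matrices $\hat A$, $\hat B$, $\hat C$ are symmetric and have types $a$, $b$, $c$ with respect to $\hat\kappa$. Their sum has entry $\pm M(u,v)$ in position $((u,u'),(v,u'))$, entry $\pm M'(u',v')$ in position $((u,u'),(u,v'))$, and zeros elsewhere. This proves (K1) and the last assertion of the theorem.

We now go through the fifteen pairs of matrices in \eqref{eq:product}, using \eqref{eq:rule} and (K2). In the eight pairs
\begin{align*}
(A_1,A_2),\ (B_1,B_2),\ (B_1,A_2),\ (A_1,C_1),\ (A_1,C_2),\ (B_1,C_1),\ (B_1,C_2),\ (B_2,C_1),
\end{align*}
the left Kronecker factors anticommute and the right factors commute. In the four pairs
\begin{align*}
(C_1,C_2),\ (A_2,C_1),\ (A_2,C_2),\ (B_2,C_2),
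\end{align*}
the left factors commute and the right factors anticommute. So all twelve pairs anticommute. It follows that $\hat C$ anticommutes with $\hat A$ and $\hat B$, and that
\begin{align*}
\hat A^2=(\alpha+\alpha')I,\qquad \hat B^2=(\beta+\beta')I,\qquad \hat C^2=(\gamma+\gamma')I.
\end{align*}

The remaining pairs are $(A_1,B_1)$, $(A_1,B_2)$, and $(A_2,B_2)$. As $A$ commutes with $D_a$ and $D_aD_c=D_b$, they give
\begin{align*}
\hat Q=\tfrac12(\hat A\hat B+\hat B\hat A)=Q\otimes I+AD_a\otimes B'+D_b\otimes Q'.
\end{align*}
These three summands anticommute in pairs. Indeed, $Q$ commutes with $A$ and anticommutes with $D_a$ and $D_b$, so the first summand anticommutes with the other two. Also, $AD_a$ anticommutes with $D_b$, while $B'$ commutes with $Q'$, so the second anticommutes with the third. Since $(AD_a)^2=\alpha I$, we obtain $\hat Q^2=(\delta+\alpha\beta'+\delta')I$.
\end{proof}

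The next proposition supplies factors for the product.

\begin{proposition}\label{prop:examples}
The graph $K_4$ has a signed Klein triple with parameters $(1,1,1,1)$. The complete multipartite graphs $K_{m,m,m,m}$ and the connected bipartite graphs $G$ with $q(G)=2$ also have Klein triples.
\end{proposition}
\begin{proof}
For $K_4$, take $\F_2^2$ as the vertex set, let $\kappa$ be the identity, and put
\begin{align*}
A=X\otimes I,\qquad B=I\otimes X,\qquad C=XZ\otimes XZ.
\end{align*}
The matrix $XZ$ is skew-symmetric, has square $-I$, and anticommutes with $X$. Hence $C$ is a symmetric involution that anticommutes with $A$ and $B$, and $Q=X\otimes X$. The three matrices are supported on the three perfect matchings of $K_4$, with entries $\pm1$.

For $K_{m,m,m,m}$, color each vertex by its part and use $A\otimes W$, $B\otimes W$, $C\otimes W$. Here $W$ is a symmetric involution of order $m$ with no zero entry, such as $I-\frac2mJ$ for $m\neq2$ and $(X+Z)/\sqrt2$ for $m=2$.

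Finally, let $G$ be connected and bipartite with $q(G)=2$. After shifting and scaling, there is $T\in\mathcal{S}(G)$ with $T^2=I$. Color the two parts $0$ and $a$. For an edge $\{u,v\}$ we have $0=T^2(u,v)=T(u,v)(T(u,u)+T(v,v))$. Therefore $T=A+tD_b$ for some number $t$ and some $A$ of type $a$. By \eqref{eq:rule}, $A^2=(1-t^2)I$, and we may take $B=C=O$.
\end{proof}

\begin{cor}\label{cor:products}
If $G$ is a Cartesian product of any number of graphs from Proposition \ref{prop:examples}, then $q(G)\leq4$.\qed
\end{cor}

\section{The Hamming graphs}\label{sec:hamming}
We begin with the alphabet of size four, which we identify with $\F_2^2$. Define a matrix $M_d$ indexed by the vertices of $H(d,4)$ as follows. If $y$ is obtained from $x=(x_1,\ldots,x_d)$ by adding $g\neq0$ in position $i$, then
\begin{align}\label{eq:signing}
M_d(x,y)=\begin{cases}
\prod_{j<i}\chi_c(x_j),&\text{if } g=a,\\[2pt]
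\prod_{j<i}\chi_a(x_j),&\text{if } g=b,\\[2pt]
\prod_{j\leq i}\chi_c(x_j)\prod_{j>i}\chi_b(x_j),&\text{if } g=c.
\end{cases}
\end{align}
All other entries are zero. The following is our main result.

\begin{theorem}\label{thm:four}
For every $d\geq1$, the matrix $M_d$ is a signed adjacency matrix of $H(d,4)$. Its eigenvalues are the four numbers
\begin{align*}
\pm\sqrt{3d\pm\sqrt{2d(d+1)}},
\end{align*}
each with multiplicity $4^{d-1}$. In particular, $q(H(d,4))\leq\dot q(H(d,4))\leq4$.
\end{theorem}

No signing has fewer eigenvalues once $d\geq3$.

\begin{theorem}\label{thm:signedlower}
If $d\geq3$ and $n\geq3$, then $\dot q(H(d,n))\geq4$. Consequently, $\dot q(H(d,4))=4$ for all $d\geq3$, and $\dot q(H(3,n))=4$ for all $n\geq3$.
\end{theorem}

In the terminology of Section \ref{sec:prelim}, \cite[Conjecture 1]{FGHP} asserts that $\Phi_d(H(d,3))$ has no nowhere-zero solution for $d\geq3$. The next theorem shows that this is false for every such $d$, and that passing to a larger fixed alphabet does not repair it.

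\begin{theorem}\label{thm:conj}
\leavevmode
\begin{enumerate}[(i)]
\item If $d\geq n\geq2$, then $\Phi_d(H(d,n))$ has a nowhere-zero solution.
\item If $d\geq j\geq4$, then $\Phi_j(H(d,3))$ has a solution with all weights $\pm1$.
\end{enumerate}
\end{theorem}

A nowhere-zero solution does not by itself give a matrix with few eigenvalues. For the ternary alphabet such matrices nevertheless exist.

\begin{theorem}\label{thm:ternary}
We have $q(H(3,3))=3$. Moreover, $q(H(d,3))\leq d$ whenever $d$ is a multiple of $3$.
\end{theorem}

Our last theorem gives a range in which \eqref{eq:guess} is true. Recall $N(k)$ from Lemma \ref{lem:shelah}.

\begin{theorem}\label{thm:large}
If $d\geq k$ and $n\geq N(k)$, then $q(H(d,n))\geq k+1$. In particular, for $n\geq N(d)$ we have $q(H(d,n))=\dot q(H(d,n))=d+1$.
\end{theorem}

Table \ref{table} collects the values that follow from these theorems and Lemma \ref{lem:three}.

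\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
graph & $q$ & $\dot q$ & source\\ \hline
$H(d,2)$ & $2$ & $2$ & \cite{ahmadi,huang}\\
$H(2,n)$, $n\geq3$ & $3$ & $3$ & \cite{barrett}\\
$H(3,3)$ & $3$ & $4$ & Theorems \ref{thm:signedlower} and \ref{thm:ternary}\\
$H(3,n)$, $n\geq4$ & $3$ or $4$ & $4$ & Theorem \ref{thm:signedlower}\\
$H(d,4)$, $d\geq3$ & $3$ or $4$ & $4$ & Theorems \ref{thm:four} and \ref{thm:signedlower}\\
$H(d,n)$, $n\geq N(d)$ & $d+1$ & $d+1$ & Theorem \ref{thm:large}\\ \hline
\end{tabular}
\vspace{0.1cm}
\caption{The parameters $q$ and $\dot q$ for Hamming graphs.}\label{table}
\end{table}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:four}]
In the triple on $K_4$ from Proposition \ref{prop:examples}, the non-zero entries of $A$ and $B$ are $1$, and $C(x,x+c)=\chi_c(x)$. So its sum is $M_1$. Apply Theorem \ref{thm:product} repeatedly to $H(d,4)=K_4\Osq H(d-1,4)$. This gives a signed Klein triple on $H(d,4)$ with $\kappa(x)=x_1+\cdots+x_d$. Comparing \eqref{eq:product} with \eqref{eq:signing}, we see by induction that its sum is $M_d$. Its parameters are $(d,d,d,\delta_d)$, where $\delta_1=1$ and $\delta_d=1+\delta_{d-1}+(d-1)$. Hence $\delta_d=\binom{d+1}{2}$. By Proposition \ref{prop:eig}, the eigenvalues of $M_d$ lie in $\{\pm\lambda,\pm\mu\}$, where
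\begin{align*}
\lambda^2=3d+\sqrt{2d(d+1)},\qquad \mu^2=3d-\sqrt{2d(d+1)},\qquad \lambda>\mu>0.
\end{align*}

It remains to find the multiplicities. Let $A,B,C,Q$ now refer to the triple on $H(d,4)$. A matrix of non-zero type has trace zero, so $M_d$, $Q$, $AQ$, and $BQ$ have trace zero. By (K2), we have $\tr(CAB)=-\tr(ACB)=-\tr(CBA)$, and so $\tr(CQ)=0$. Since $M_d^2=3dI+2Q$, it follows that $\tr(M_d^3)=0$. The equations $\tr(M_d)=\tr(M_d^3)=0$ force $\lambda$ and $-\lambda$ to have equal multiplicities, and likewise $\mu$ and $-\mu$. Finally, $\tr(Q)=0$ shows that $\lambda^2$ and $\mu^2$ have equal multiplicities as eigenvalues of $M_d^2$.
\end{proof}

\begin{rem}\label{rem:fermion}
The matrix $M_d$ is a sum of $3d$ signed permutation matrices $T_{i,g}$, one for each position $i$ and each $g\in\{a,b,c\}$. The matrices $T_{i,a}$ and $T_{j,b}$ commute when $i\leq j$, and every other pair anticommutes. The graph of anticommuting pairs has independence number two and no induced $4$-cycle. It therefore has no claw and no even hole, and the eigenvalues of $M_d$ can also be computed from \cite[Theorem 1]{ECF}. What is new here is that these relations can be realized by a signing of $H(d,4)$. For two fixed directions, only one of the nine kinds of $4$-cycle is positive, which is the least that the parity obstruction permits.
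\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:signedlower}]
Suppose $M\in\dot{\mathcal{S}}(H(d,n))$ has $q(M)\leq3$. Identify the vertex set $Y_3^3\times\{0\}^{d-3}$ with $\mathbb{Z}_3^3$, and let $e_1,e_2,e_3$ be the standard generators. For $x\in\mathbb{Z}_3^3$, there are six shortest paths from $x$ to $y=x+e_1+e_2+e_3$. By Lemma \ref{lem:path}, three are positive and three are negative, so the product of their signs is $-1$. Each edge at $x$ or at $y$ occurs an even number of times on these paths, and each of the six middle edges occurs once. Therefore
\begin{align*}
\prod_{i\neq j}M(x+e_i,\,x+e_i+e_j)=-1,
\end{align*}
where the product is over ordered pairs. Multiply these equations over all $27$ choices of $x$. The edge $\{z,z+e_j\}$ appears exactly twice on the left, namely for $x=z-e_i$ with $i\neq j$. We obtain $1=(-1)^{27}$, a contradiction. The two consequences follow from Theorem \ref{thm:four} and from the bound $\dot q(H(d,n))\leq d+1$.
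\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
(i) Let $p(z)=z(z-1)\cdots(z-d+1)$. By Rolle's theorem,
\begin{align*}
p'(z)=d\prod_{j=2}^{d}(z-\theta_j),
\end{align*}
where the $\theta_j$ are real and none is an integer. Give weight $1$ to every edge with direction $1$. To an edge with direction $j\geq2$ whose ends have first symbol $s$, give the weight $s-\theta_j\neq0$.

Let $x$ and $y$ be at distance $d$, and put $s=x_1$ and $s'=y_1$. A shortest path from $x$ to $y$ corresponds to an ordering of the $d$ directions. If $S\subseteq\{2,\ldots,d\}$ is the set of directions used before direction $1$, then the path has weight $\prod_{j\in S}(s-\theta_j)\prod_{j\notin S}(s'-\theta_j)$, where $j$ ranges over $\{2,\ldots,d\}$. The number of paths with a given $S$ is
\begin{align*}
|S|!\,(d-1-|S|)!=d!\int_0^1t^{|S|}(1-t)^{d-1-|S|}\,dt.
\end{align*}
Summing over $S$, we find that the total weight of the shortest paths is
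\begin{align*}
d!\int_0^1\prod_{j=2}^d\bigl(ts+(1-t)s'-\theta_j\bigr)\,dt=(d-1)!\,\frac{p(s)-p(s')}{s-s'}.
\end{align*}
This is zero, because $n\leq d$ implies that every symbol of $Y_n$ is a root of $p$.

(ii) By Theorem \ref{thm:four} and Lemma \ref{lem:path}, the entries of $M_d$ solve $\Phi_j(H(d,4))$. Restrict them to the words over three of the four symbols. Shortest paths between such words use only these symbols, so the restriction solves $\Phi_j(H(d,3))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ternary}]
For $t>0$, put $r=\sqrt{t^2+24}$ and
\begin{align*}
T_t=\begin{bmatrix}0&r&t\\ r&0&r\\ t&r&0\end{bmatrix},\qquad
F_1=\tfrac12\diag(10,5,-15),\qquad F_2=\tfrac12\diag(4,-5,1).
\end{align*}
Let $W=I-\frac23J$, which is an involution in $\mathcal{S}(K_3)$. The diagonal entries of $F_1$ and $F_2$ are non-zero, so
\begin{align*}
U_t:=T_t\otimes I\otimes I+F_1\otimes W\otimes I+F_2\otimes I\otimes W\in\mathcal{S}(H(3,3)).
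\end{align*}
Diagonalizing $W$ shows that $U_t$ is similar to a direct sum of matrices $T_t+F$, where $F=\pm F_1\pm F_2$. That is, $F$ is $\pm\diag(7,0,-7)$ or $\pm\diag(3,5,-8)$.

For any $F=\diag(f_1,f_2,f_3)$ with trace zero, expanding the determinant gives
\begin{align*}
\det(zI-T_t-F)=z^3-\left(\tfrac12\tr(F^2)+2r^2+t^2\right)z-\left(f_2(f_1f_3+24)+2r^2t\right).
\end{align*}
In each of our four cases, $\frac12\tr(F^2)=49$ and $f_2(f_1f_3+24)=0$. Hence all the summands have the same characteristic polynomial
\begin{align*}
p_t(z)=z^3-(97+3t^2)z-2t(t^2+24).
\end{align*}
Thus $q(U_t)\leq3$, and Lemma \ref{lem:three} gives $q(H(3,3))=3$.

The function $4t^2(t^2+24)^2/(97+3t^2)^3$ tends to $0$ as $t\to0$ and to $4/27$ as $t\to\infty$. So it takes the value $20^2/21^3$ at some $t>0$. For this $t$ and $s=\sqrt{(97+3t^2)/21}$, we have
\begin{align*}
p_t(z)=z^3-21s^2z-20s^3=(z+4s)(z+s)(z-5s).
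\end{align*}
Then $U=(U_t+4sI)/(3s)\in\mathcal{S}(H(3,3))$ has eigenvalues $0$, $1$, and $3$. If $d=3m$, consider the matrix
\begin{align*}
\sum_{i=1}^m I^{\otimes(i-1)}\otimes U\otimes I^{\otimes(m-i)}\in\mathcal{S}(H(d,3)).
\end{align*}
Its eigenvalues are sums of $m$ terms from $\{0,1,3\}$. They lie in $\{0,1,\ldots,d\}\setminus\{d-1\}$, a set of size $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $M\in\mathcal{S}(H(d,n))$, and color each edge by the sign of its entry. Apply Lemma \ref{lem:shelah} to the copy of $H(k,n)$ on $Y_n^k\times\{0\}^{d-k}$, and let $x$ and $y$ be opposite vertices of the cube that it provides. Every shortest path from $x$ to $y$ lies in this cube and uses one edge in each of the $k$ directions. So all these paths have non-zero weights of the same sign, and $M^k(x,y)\neq0$. By Lemma \ref{lem:path}, $q(M)\geq k+1$. For $k=d$, the adjacency matrix attains this bound.
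\end{proof}

\subsection{Ancillary results}\label{sec:ancillary}
The signs in \eqref{eq:signing} use the positions on both sides of the one that is changed. The same device helps with other graphs in the binary Hamming scheme, whose $q$-values are asked for in \cite[Section 7]{FGHP}. Let $H(d,2,j)$ be the graph on the binary words of length $d$ in which two words are adjacent if they differ in exactly $j$ positions. The \emph{halved cube} is the subgraph of $H(d,2,2)$ induced by the words of even weight. It is distance-regular with diameter $\lfloor d/2\rfloor$ (see \cite{BCN}).

\begin{theorem}\label{thm:binary}
Let $1\leq j\leq d$, and suppose that $j=2$ or $j\not\equiv2\pmod4$. Then $q(H(d,2,j))=2$. Moreover, for every $d\geq2$ the halved cube has $q=2$.
\end{theorem}
\begin{proof}
For $1\leq i\leq d$, define the Jordan--Wigner matrices
\begin{align*}
L_i=Z^{\otimes(i-1)}\otimes X\otimes I^{\otimes(d-i)},\qquad R_i=I^{\otimes(i-1)}\otimes X\otimes Z^{\otimes(d-i)}.
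\end{align*}
Each is a symmetric signed permutation matrix that changes position $i$ of a word. The $L_i$ anticommute in pairs, and so do the $R_i$. Every $L_i$ commutes with every $R_k$: their factors commute in all positions if $i\leq k$, and anticommute in exactly two positions if $i>k$. In each case below it suffices to find a matrix with the required pattern whose square is scalar.

Let $j=2$. The matrices $L=\sum_iL_i$ and $R=\sum_k kR_k$ are symmetric, commute, and have scalar squares. Hence $LR$ is symmetric with scalar square. Its entry at two words that differ exactly in positions $i$ and $k$ is $\pm i\pm k\neq0$, and its other off-diagonal entries are zero. So $LR\in\mathcal{S}(H(d,2,2))$. It preserves the span of the words of even weight, and its restriction to that span settles the halved cube.

Now let $j\not\equiv2\pmod4$. Choose a $j\times d$ matrix $E$ with orthonormal rows whose $j\times j$ minors are all non-zero. For example, orthonormalize the rows of a Vandermonde matrix with distinct nodes. The matrices $G_h=\sum_iE(h,i)L_i$, for $1\leq h\leq j$, are pairwise anticommuting symmetric involutions. Their product $P=G_1\cdots G_j$ is therefore orthogonal and satisfies $P^T=(-1)^{j(j-1)/2}P$. It also equals its own antisymmetrization in the $G_h$, so
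\begin{align*}
P=\sum_{i_1<\cdots<i_j}\det E[i_1,\ldots,i_j]\;L_{i_1}\cdots L_{i_j},
\end{align*}
where $E[i_1,\ldots,i_j]$ is the submatrix on the listed columns. Thus the support of $P$ is exactly the edge set of $H(d,2,j)$. If $j\equiv0,1\pmod4$, then $P$ is symmetric. If $j\equiv3\pmod4$, then $P$ is skew-symmetric and anticommutes with $Z^{\otimes d}$. In that case $Z^{\otimes d}P$ is symmetric and orthogonal, and has the same support.
\end{proof}

It is asked in \cite[Section 7]{FGHP} whether some primitive strongly-regular graph $G$ has $q(G)=q(\overline G)=2$. The answer is yes.

\begin{cor}\label{cor:clebsch}
The Clebsch graph, with parameters $(16,5,0,2)$, and its complement both have $q=2$.
\end{cor}
\begin{proof}
Two distinct binary words of length $5$ and even weight differ in $2$ or $4$ positions. The pairs that differ in $4$ positions form the Clebsch graph, so its complement is the halved cube with $d=5$. The Clebsch graph has $q=2$ by \cite[Table 1]{FGHP}, and its complement has $q=2$ by Theorem \ref{thm:binary}.
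\end{proof}

\section{Summary and further questions}\label{sec:summary}
The behavior of $q(H(d,n))$ depends on which of the two parameters is large. For fixed $d$, it equals $d+1$ for all sufficiently large $n$. For $n=4$, it is at most four however large $d$ is, and a signing achieves this bound. For $n=3$, both the conjecture in \cite{FGHP} and the formula it was meant to prove fail already at $d=3$. We have not determined the growth in $d$ for any fixed alphabet size other than $2$ and $4$.

\textbf{Questions related to Hamming graphs:} Is $q(H(d,n))$ bounded in $d$ for some $n\notin\{2,4\}$? By Theorem \ref{thm:large}, any such bound must tend to infinity with $n$. For $n=3$, Theorem \ref{thm:conj}(ii) shows that Lemma \ref{lem:path} alone cannot give a lower bound larger than $4$, so a proof of unboundedness would need another method. We also do not know whether real weights can lower $q(H(d,4))$ from $4$ to $3$ for some $d\geq3$, as they do for $H(3,3)$.

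The number $N(d)$ grows like a tower of exponentials. What is the least $n_0(d)$ such that $q(H(d,n))=d+1$ for all $n\geq n_0(d)$? Theorem \ref{thm:conj}(i) shows that an argument based only on $\Phi_d$ requires $n>d$.

\textbf{Questions related to other graphs:} Which graphs $G$ have the property that $q$ is bounded on their Cartesian powers? Every graph with a Klein triple does, but such a graph is $4$-colorable, and we know no example with larger chromatic number. The Doob graphs have the same intersection arrays as the graphs $H(d,4)$, and it would be interesting to know whether $q$ is bounded on them as well.

\end{document}
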